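\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{definition*}{Definition}
\newtheorem*{claim*}{Claim}
\newenvironment{proofofclaim}{\par\noindent\emph{Proof of claim.}\ }{\hfill$\lozenge$\par\medskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ind}[1]{\mathbf{1}[#1]}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\xc}{xc}
\DeclareMathOperator{\rk}{rk}

\title{Most $0/1$ polytopes need extended formulations\\ of size $2^{n/2}/\sqrt{\log n}$}
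\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We show that almost every $0/1$ polytope in $\R^n$ has extension complexity
$\Omega(2^{n/2}/\sqrt{\log n})$. This improves the bound
$\Omega(2^{n/2}/\sqrt{n\log n})$ of Rothvo{\ss} by a factor of $\sqrt n$.
The proof compresses a linear program with arbitrary real data to $O(\log n)$
bits per coefficient, even if it has exponentially many inequalities.

The new bound is optimal up to $O(\sqrt{\log n})$ for the polytopes obtained by cutting
off even vertices of the cube. We also show that the exponent $n/2$ is the right one for
random $0/1$ polytopes and for matroid polytopes, and that every $0/1$ polytope has
extension complexity $O(2^{n-\sqrt n})$. The previous general upper bound was $O(2^n/n)$.
\end{abstract}

\section{Introduction}

To optimize over a set $X\subseteq\{0,1\}^n$ by linear programming, one needs a description
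of $\conv(X)$. Auxiliary variables can shorten such a description enormously, and the
\emph{extension complexity} $\xc(\conv(X))$ is the number of inequalities that remain
when they are used in the best possible way. How large can this number be?

Rothvo{\ss}~\cite{Rot13} gave the first exponential answer: for some $X$,
\begin{equation}\label{eq:old}
 \xc(\conv(X))=\Omega\big(2^{n/2}/\sqrt{n\log n}\big).
\end{equation}
His proof is by counting. A formulation of size $r$ has about $r^2$ real coefficients, and
he rounds each of them to $O(n\log n)$ bits in such a way that $X$ can still be recovered.
Since a typical $X$ carries $2^n$ bits, \eqref{eq:old} follows. To our knowledge it has
remained the best lower bound for $0/1$ polytopes.

The loss in this argument is the number of bits per coefficient, and there is a
natural obstacle to reducing it. An error in one coefficient is added to errors in $r$
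others. A worst-case analysis therefore asks for precision $1/\mathrm{poly}(r)$, which means
$\Omega(n)$ bits in the relevant range of $r$. It is also not enough to round at random
and control the effect on the vertices. One has to exclude that the rounded program
acquires new solutions, and these may be chosen to align with the errors.

\subsection*{Our contribution}

We show that $O(\log n)$ bits per coefficient suffice. More precisely, for $r\ge n\ge 2$,
\[
 \#\{X\subseteq\{0,1\}^n : \xc(\conv(X))\le r\}\ \le\ n^{O(r^2)} .
\]
For $n\le r\le 2^{n/2}$ this number is at least $2^{\Omega(r^2)}$, so its logarithm is
determined up to a factor $O(\log n)$. Our main result (Theorem~\ref{thm:main}) follows:
almost every $X$ satisfies
\[
 \xc(\conv(X))=\Omega\big(2^{n/2}/\sqrt{\log n}\big).
\]

The idea is to round the primal and the dual program together. Each point of $X$ has a
primal certificate, each point outside $X$ has a dual certificate, and the two families
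are orthogonal. We run a Gram--Schmidt process on both families at once, always pivoting
on the longest remaining vector. The pivot is rounded at random, and all other
certificates are then adjusted so that orthogonality is restored exactly. The pivot rule
makes the total adjustment small in every coordinate of every certificate.

We do not improve the exponent $n/2$. In three natural settings we prove that this
cannot be done.
\begin{itemize}
\item A random $0/1$ polytope has extension complexity $O(n^4\,2^{n/2})$ with high
 probability (Theorem~\ref{thm:random}).
\item Every matroid polytope has extension complexity $O(2^{n/2})$, and some need
 $\Omega(2^{n/2}/(n^{3/4}\sqrt{\log n}))$ (Theorem~\ref{thm:matroid}).
\item If only vertices of even weight are removed from the cube, the largest possible
 extension complexity lies between $\Omega(2^{n/2}/\sqrt{\log n})$ and $O(2^{n/2})$
 (Corollary~\ref{cor:cropped}).
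\end{itemize}
For arbitrary $0/1$ polytopes we prove the upper bound $5\cdot 2^{n-\sqrt n}$
(Theorem~\ref{thm:general}). Whether some of them need size $2^{(1/2+\delta)n}$ for a
constant $\delta>0$ remains open.

\section{Related work}

Bri\"et, Dadush and Pokutta~\cite{BDP15} carried the counting argument of~\cite{Rot13}
over to semidefinite formulations. Averkov, Kaibel and Weltge~\cite{AKW18} found a
geometric proof for both settings, which gives $2^{n/2}/(9n)$ in the linear case. They
also proved the upper bound $9\cdot 2^n/n$. Recently Black, Hertrich, Kober and
Loho~\cite{BHKL26} used semi-algebraic counting to obtain bounds of the form
$2^{\Omega(n)}$ for the smaller \emph{virtual} extension complexity. Lower bounds for
explicit polytopes~\cite{FMPTW15,Rot17,GJW18} use different methods and are weaker in terms
of the dimension; the one in~\cite{GJW18} is $2^{\Omega(n/\log n)}$.

Hrube\v{s} and Talebanfard~\cite{HT23} studied polytopes $K$ that merely satisfy
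$K\cap\{0,1\}^n=X$. They showed that size $O(2^{n/2})$ always suffices and that size
$2^{(1-o(1))n/3}$ is sometimes needed, and they asked whether $\xc(\conv(X))\le O(2^{cn})$
for some $c<1$. Our upper bounds start from their idea of splitting the coordinates in two
and reading $X$ as a bipartite graph. For random polytopes of fixed dimension, Kwan,
Sauermann and Zhao~\cite{KSZ22} proved that the extension complexity is typically about the
square root of the number of vertices. Theorem~\ref{thm:random} is a counterpart for the cube.

The plan of normalizing a factorization, rounding it and counting the outcomes is due to
Rothvo{\ss}. Our normalization is the finite-dimensional case of Lozanovskii's
factorization~\cite{Loz69}. Pivoting on the longest residual goes back to Businger and
Golub~\cite{BG65}, and unbiased rounding to Raghavan and Thompson~\cite{RT87}.
Gram--Schmidt vectors and martingales are also combined, for a different purpose, in the
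Gram--Schmidt walk~\cite{BDGL18}. The new ingredient here is the simultaneous rounding of two
orthogonal families in Theorem~\ref{thm:rounding}.

\section{Preliminaries}

An \emph{extended formulation} of a polyhedron $K\subseteq\R^n$ is a system of linear
equations and inequalities whose solution set is mapped onto $K$ by a linear map. Its
\emph{size} is the number of inequalities, and $\xc(K)$ is the least possible size. For a
non-negative matrix $S$, let $\rk_+(S)$ be the least $r$ such that $S=FG$ with
$F,G\ge\mathbf 0$ and inner dimension $r$. We use Yannakakis' correspondence in the
following form.

\begin{theorem}[Yannakakis~\cite{Yan91}]\label{thm:yan}
Let $X\subseteq\R^n$ be finite and non-empty, let $Ax\le b$ be valid for $X$, and let
$S=(b_i-A_ix)_{i,\,x\in X}$ be its slack matrix.
\begin{enumerate}
\item[(a)] If $K$ is a polyhedron with $X\subseteq K\subseteq\{x: Ax\le b\}$, then
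 $\rk_+(S)\le\xc(K)+1$.
\item[(b)] There is a polyhedron $K$ with $\conv(X)\subseteq K\subseteq\{x:Ax\le b\}$ and
 $\xc(K)\le\rk_+(S)$.
\end{enumerate}
\end{theorem}

Part (a) is the affine Farkas lemma, with the extra $1$ accounting for the constant term.
For (b) one takes $K=\{x:\exists y\ge\mathbf 0:\ Ax+Fy=b\}$.

For $x\in\R^n$ write $\bar x=2x-\mathbf 1$, and for $z\in\{0,1\}^n$ put
\[
 h_z(x)=\frac n2-\frac12\ip{\bar z}{\bar x}.
\]
This affine function equals $\|x-z\|_1$ on $[0,1]^n$.

\begin{definition*}
Let $0<\gamma\le1$. A polyhedron $K$ \emph{$\gamma$-separates} $X\subseteq\{0,1\}^n$ if
$X\subseteq K$ and $h_z(x)\ge\gamma$ for all $x\in K$ and all $z\in\{0,1\}^n\setminus X$.
\end{definition*}

In particular, $\conv(X)$ $1$-separates $X$. We write $\|\cdot\|$ for the Euclidean norm,
$e_\ell$ for the unit vectors and $\log$ for the binary logarithm. Two standard tail
bounds will be needed.

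\begin{lemma}\label{lem:tail}
Let $\xi_1,\dots,\xi_d$ be random vectors. Suppose that, given the past, the coordinates
of $\xi_t$ are independent, have mean zero, and each lie in an interval of length $\eta$.
Let $a_t$ be vectors that are determined before $\xi_t$ is drawn, and let $H>0$. Each of
the following holds with probability at least $1-2e^{-2H}$.
\begin{enumerate}
\item[(a)] For a given $t$, $\ |\ip{a_t}{\xi_t}|\le\sqrt H\,\eta\,\|a_t\|$.
\item[(b)] For all $T\le d$ simultaneously,
 $\ \big|\sum_{t\le T}\ip{a_t}{\xi_t}\big|\le\eta\big(2H+\frac18\sum_{t\le T}\|a_t\|^2\big)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) is Hoeffding's inequality~\cite{Hoe63}. By Hoeffding's lemma, for either sign,
\[
 \exp\Big(\pm\frac1\eta\sum_{t\le T}\ip{a_t}{\xi_t}-\frac18\sum_{t\le T}\|a_t\|^2\Big)
\]
is a non-negative supermartingale in $T$ that starts at $1$. By the maximal inequality it
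ever exceeds $e^{2H}$ with probability at most $e^{-2H}$. This gives (b).
\end{proof}

\section{A lower bound for general $0/1$ polytopes}

We first rescale a factorization so that both factors are small in the $\ell_1$-norm.

\begin{lemma}\label{lem:normalize}
Let $(\alpha_z)$ and $(\beta_x)$ be finite non-empty families in $\R^s_{\ge0}$ with
$\ip{\alpha_z}{\beta_x}\le n$ for all $z,x$. Without changing any of these inner products,
we can arrange that $\|\alpha_z\|_1\le\sqrt{sn}$ and $\|\beta_x\|_1\le\sqrt{sn}$ for all $z,x$.
\end{lemma}
\begin{proof}
If a coordinate vanishes in all $\beta_x$, set it to zero in all $\alpha_z$ and ignore it.
Let $b$ maximize $\sum_\ell\ln b_\ell$ over the convex hull of the $\beta_x$. The
derivative at $b$ in direction $\beta_x-b$ is non-positive, so
$\sum_\ell\beta_{x,\ell}/b_\ell\le s$ for every $x$. By convexity,
$\sum_\ell\alpha_{z,\ell}b_\ell\le n$ for every $z$. Now multiply coordinate $\ell$ of each
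$\beta_x$ by $\sqrt{n/s}\,/b_\ell$, and divide coordinate $\ell$ of each $\alpha_z$ by the
same number.
\end{proof}

Let $\R^d=U\oplus V\oplus W$ be an orthogonal decomposition. With respect to it, call a
vector $x$ \emph{$\eps$-close to $U$} if
\[
 x=x_U+x_W+x_\infty\quad\text{with}\quad x_U\in U,\quad x_W\in W,\quad
 \|x_W\|\le\eps,\quad \|x_\infty\|_\infty\le\eps/\sqrt d .
\]
Being \emph{$\eps$-close to $V$} is defined in the same way, with $V$ in place of $U$. The
next theorem is the technical core of the paper. Its point is that the base of the
exponential depends only logarithmically on $d$ and $m$.

\begin{theorem}\label{thm:rounding}
Let $d,m\ge1$ be integers, $0<\eps\le1$ and $H=\ln(8d(m+d)/\eps)$. There is a family
$\cD=\cD(d,m,\eps)$ of at most $(540H/\eps)^{d^2}$ orthogonal decompositions
$\R^d=U\oplus V\oplus W$ with the following property.

Let $\cU$ and $\cV$ be lists of vectors in $\R^d$, at most $m$ in total, each of
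$\ell_1$-norm at most $\sqrt d$, such that $\ip uv=0$ for all $u\in\cU$ and $v\in\cV$. Then
for some decomposition in $\cD$, every $u\in\cU$ is $\eps$-close to $U$ and every $v\in\cV$
is $\eps$-close to $V$.
\end{theorem}

\begin{proof}
Note that $H\ge2$, and put
\[
 \eta=\frac{\eps}{5H\sqrt d}.
\]

\emph{The family.} A \emph{transcript} is a sequence of at most $d$ vectors
$y\in\eta\Z^d$ with $\|y\|_1\le3\sqrt d$, each labelled $U$ or $V$. It defines a
decomposition as follows. Start with $U=V=\{\mathbf 0\}$ and $W=\R^d$. For each $y$ in
turn, let $q$ be the orthogonal projection of $y$ onto the current $W$, extend the space
named by the label by $q$, and replace $W$ by $W\cap q^\perp$. Let $\cD$ consist of all
decompositions obtained in this way.

With $B=15H/\eps$, the vector $y/\eta$ is integral and has $\ell_1$-norm at most $Bd$. The
number of such vectors is at most
\[
 \sum_{k\in\Z^d}e^{\,d-\|k\|_1/B}\le\big(e(1+2B)\big)^d\le(9B)^d .
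\]
Hence $|\cD|\le 2\big(2(9B)^d\big)^d\le(36B)^{d^2}$, as required.

\medskip
\emph{The process.} Given $\cU$ and $\cV$, we generate a transcript at random. For every
vector $x$ in the two lists we keep a working copy $\tilde x$, initially equal to $x$. Let
$\Pi$ be the orthogonal projection onto the current $W$, and call $\hat x=\Pi\tilde x$ the
\emph{residual} of $x$. We maintain the invariant
\begin{equation}\label{eq:inv}
 \tilde u\in U+W,\qquad \tilde v\in V+W,\qquad \ip{\hat u}{\hat v}=0
 \qquad(u\in\cU,\ v\in\cV).
\end{equation}
The process stops when all residuals have norm at most $\eps$. Otherwise let $x^*$ be the
first vector with a longest residual, and write $p=\hat x^*$. We describe the step for
$x^*\in\cV$; for $x^*\in\cU$ the two sides exchange roles.

Round the coordinates of $\tilde x^*$ independently to neighbouring multiples of $\eta$,
with the probabilities that preserve the mean. Call the result $y$, and set
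\[
 \xi=y-\tilde x^*,\qquad g=\Pi\xi,\qquad q=\Pi y=p+g .
\]
Since $\|g\|\le\eta\sqrt d\le\eps/10<\|p\|/10$, we always have
\begin{equation}\label{eq:pq}
 \ip pq\ge0.9\|p\|^2\qquad\text{and}\qquad 0<\|q\|\le1.1\|p\| .
\end{equation}
Update all working copies by
\begin{equation}\label{eq:update}
 \tilde v\leftarrow\tilde v+c_v\,g\quad\text{with}\quad c_v=\frac{\ip{\hat v}p}{\|p\|^2},
 \qquad\qquad
 \tilde u\leftarrow\tilde u-\frac{\ip{\hat u}g}{\ip pq}\,p .
\end{equation}
Finally record $y$ with label $V$, extend $V$ by $q$, and replace $W$ by $W\cap q^\perp$.
Each step lowers $\dim W$ by one, so there are at most $d$ steps.

\begin{claim*}
The step preserves \eqref{eq:inv}, and the new residuals satisfy
\begin{equation}\label{eq:norms}
 \|\hat v_{\rm new}\|^2\le\|\hat v\|^2-c_v^2\|p\|^2,\qquad
 \|\hat u_{\rm new}\|^2=\|\hat u\|^2+\frac{\ip{\hat u}g^2\,\|p\|^2}{\ip pq^2}.
\end{equation}
\end{claim*}
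\begin{proofofclaim}
Both updates take place inside the old $W$. The space $V+W$ does not change, so it still
contains $\tilde v$. The component of the new $\tilde v$ in the old $W$ is
$(\hat v-c_vp)+c_vq$. Hence $\hat v_{\rm new}$ is the projection of $\hat v-c_vp$ onto
$q^\perp$, which gives the first relation.

The component of the new $\tilde u$ in the old $W$ is
$u'=\hat u-\ip{\hat u}g\,p/\ip pq$. By \eqref{eq:inv} we have $\hat u\perp p$, and therefore
$\ip{u'}q=\ip{\hat u}g-\ip{\hat u}g=0$. So $u'$ lies in the new $W$ and equals
$\hat u_{\rm new}$, and the second relation follows. Both $\hat u$ and $p$ are orthogonal to
$\hat v-c_vp$, hence so is $u'$. Together with $u'\perp q$ this gives
$\ip{\hat u_{\rm new}}{\hat v_{\rm new}}=0$.
\end{proofofclaim}

\emph{The errors.} We index the quantities of step $t$ by $t$ where needed. Let $\cE$ be the
event that, in every step,
\begin{equation}\label{eq:good}
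 |\ip a\xi|\le\sqrt H\,\eta\,\|a\|\qquad\text{for all residuals $a$ and for }
 a=\Pi e_1,\dots,\Pi e_d .
\end{equation}
By Lemma~\ref{lem:tail}(a), $\cE$ fails with probability at most $2d(m+d)e^{-2H}$. Observe
that $\ip a\xi=\ip ag$ for $a\in W$, and that $\ip{\Pi e_\ell}\xi=g_\ell$.

Fix a vector $x$ from the lists and a coordinate $\ell$. Call a step \emph{own} if $x^*$
is in the same list as $x$, and \emph{foreign} otherwise. Define
\[
 a_t=\begin{cases}
 c_x\,\Pi e_\ell&\text{in an own step,}\\[2pt]
 -\,p_\ell\,\hat x/\|p\|^2&\text{in a foreign step,}
 \end{cases}
\]
and $a_t=\xi_t=\mathbf 0$ once the process has stopped. The vector $a_t$ is determined before
$\xi_t$ is drawn. By \eqref{eq:update}, step $t$ changes $\tilde x_\ell$ by
\begin{equation}\label{eq:change}
 \ip{a_t}{\xi_t}\ \text{ if it is own},\qquad
 \frac{\ip{a_t}{\xi_t}}{1+s_t}\ \text{ if it is foreign},\qquad
 \text{where } s_t=\frac{\ip p{\xi_t}}{\|p\|^2}.
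\end{equation}

\begin{claim*}
On $\cE$ we have $\sum_{t\ \rm own}\|a_t\|^2\le4H$ and $\sum_{t\ \rm foreign}\|a_t\|^2\le4$.
\end{claim*}
\begin{proofofclaim}
By the pivot rule, $\|\hat x\|\le\|p\|$ and $\eps<\|p\|$ in every step. Consider
\[
 \Phi=\ln\big(\|\hat x\|^2+\eps^2\big).
\]
Initially $\Phi\le\ln(2d)$, and always $\Phi\ge\ln\eps^2$. In an own step,
$\|p\|^2\ge\frac12(\|\hat x\|^2+\eps^2)$, so by \eqref{eq:norms} the value $\Phi$ drops by at
least $c_x^2/2$. In a foreign step, \eqref{eq:pq}, \eqref{eq:norms} and \eqref{eq:good} show
that $\|\hat x\|^2$ grows by at most $2H\eta^2$. So $\Phi$ grows by at most
$2H\eta^2/\eps^2\le1/d$. Consequently
\[
 \sum_{t\ \rm own}\|a_t\|^2\le\sum_{t\ \rm own}c_x^2\le2\big(1+\ln(2d/\eps^2)\big)\le4H .
\]
In a foreign step we use $\|\hat x\|\le\|p\|$ and $p=q-g$ to get
\[
 \|a_t\|^2\le\frac{p_\ell^2}{\|p\|^2}\le\frac{2q_\ell^2+2g_\ell^2}{\|p\|^2}
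 \le\frac{3q_\ell^2}{\|q\|^2}+\frac{2H\eta^2}{\eps^2}
 \le\frac{3q_\ell^2}{\|q\|^2}+\frac1d .
\]
The vectors $q$ of different steps are pairwise orthogonal. By Bessel's inequality the
terms $q_\ell^2/\|q\|^2$ sum to at most $1$, and the second bound follows.
\end{proofofclaim}

\begin{claim*}
With positive probability, $\|\tilde x-x\|_\infty\le\eps/\sqrt d$ for all $x$ and at all times.
\end{claim*}
\begin{proofofclaim}
Apply Lemma~\ref{lem:tail}(b) to each of the at most $md$ pairs $(x,\ell)$. With
probability at least $1-4d(m+d)e^{-2H}>0$, all these bounds hold and $\cE$ occurs. Assume
this, and fix $x$ and $\ell$. The previous claim gives $\sum_t\|a_t\|^2\le4H+4\le6H$. So
every partial sum of the $\ip{a_t}{\xi_t}$ has absolute value at most $3H\eta$.

It remains to account for the denominators in \eqref{eq:change}. By \eqref{eq:good},
$|s_t|\le\sqrt H\eta/\eps\le1/2$. In a foreign step $a_t$ is a multiple of a residual, so
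\eqref{eq:good} applies to it as well, and
\[
 \Big|\frac{\ip{a_t}{\xi_t}}{1+s_t}-\ip{a_t}{\xi_t}\Big|
 \le2|s_t|\,|\ip{a_t}{\xi_t}|\le\frac{2H\eta^2}{\eps}\,\|a_t\| .
\]
By Cauchy--Schwarz, $\sum_{t\ \rm foreign}\|a_t\|\le2\sqrt d$. These corrections thus total at
most $4H\eta^2\sqrt d/\eps\le\eta$. Altogether
$|\tilde x_\ell-x_\ell|\le3H\eta+\eta\le5H\eta=\eps/\sqrt d$.
\end{proofofclaim}

Take a run as in the last claim. Each recorded vector satisfies
$\|y\|_1\le\sqrt d+d(\eps/\sqrt d+\eta)\le3\sqrt d$. So the run produces a transcript, and its
final decomposition belongs to $\cD$. At the end all residuals have norm at most $\eps$. By
\eqref{eq:inv}, every $u\in\cU$ is then $\eps$-close to $U$, with $u_W=\hat u$ and
$u_\infty=u-\tilde u$. The same argument applies to $\cV$.
\end{proof}

Next we show that a single member of $\cD$ determines $X$.

\begin{theorem}\label{thm:description}
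Let $\emptyset\ne X\subsetneq\{0,1\}^n$ be $\gamma$-separated by a polyhedron $K$ with
$\xc(K)\le r$. Put $d=r+n+2$ and $\eps=\gamma/(40n)$, and for $w\in\{0,1\}^n$ let
\[
 C_w=\Big\{v=\tfrac1{3\sqrt n}\,(\beta,\,1,\,\bar w)\ :\
 \beta\in\R^{r+1}_{\ge0},\ \|v\|_1\le\sqrt d\Big\}\subseteq\R^d .
\]
Then there is a decomposition $(U,V,W)\in\cD(d,2^n,\eps)$ such that
\[
 X=\big\{w\in\{0,1\}^n:\ \text{some $v\in C_w$ is $\eps$-close to $V$}\big\}.
\]
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:yan}(a) there are $\alpha_z,\beta_x\in\R^{r+1}_{\ge0}$ with
$\ip{\alpha_z}{\beta_x}=h_z(x)-\gamma\le n$ for all $x\in X$ and
$z\in\{0,1\}^n\setminus X$. By Lemma~\ref{lem:normalize} we may assume that they have
$\ell_1$-norm at most $\sqrt{dn}$. Define
\[
 u_z=\tfrac1{3\sqrt n}\big(\alpha_z,\ \gamma-\tfrac n2,\ \tfrac12\bar z\big),\qquad
 v_x=\tfrac1{3\sqrt n}\big(\beta_x,\ 1,\ \bar x\big).
\]
These vectors have $\ell_1$-norm at most $(\sqrt{dn}+2n)/(3\sqrt n)\le\sqrt d$. For any
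$v=\frac1{3\sqrt n}(\beta,1,\bar w)$ we have
\begin{equation}\label{eq:pairing}
 9n\,\ip{u_z}v=\ip{\alpha_z}\beta+\gamma-h_z(w).
\end{equation}
In particular $\ip{u_z}{v_x}=0$. Apply Theorem~\ref{thm:rounding} to these $2^n$ vectors, and
let $Y$ be the set on the right-hand side of the assertion. Since $v_x\in C_x$ is
$\eps$-close to $V$, we have $X\subseteq Y$.

Suppose that some $z\notin X$ lies in $Y$, with witness $v\in C_z$, and write $u=u_z$. As
$h_z(z)=0$, equation \eqref{eq:pairing} gives $\ip uv\ge\gamma/(9n)$. On the other hand, $u$
is $\eps$-close to $U$ and $v$ is $\eps$-close to $V$. Hence
$\ip{u-u_\infty}{v-v_\infty}=\ip{u_W}{v_W}$, and
\[
 \ip uv=\ip{u_W}{v_W}+\ip u{v_\infty}+\ip{u_\infty}v-\ip{u_\infty}{v_\infty}
 \le\eps^2+\eps+\eps+\eps^2\le\frac{\gamma}{10n}.
\]
This contradiction shows that $Y\subseteq X$.
\end{proof}

\begin{corollary}\label{cor:count}
There is an absolute constant $C$ such that for all integers $n\ge1$, $r\ge0$ and all
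$0<\gamma\le1$, at most
\[
 (2n/\gamma)^{C(r+n)^2}
\]
sets $X\subseteq\{0,1\}^n$ are $\gamma$-separated by a polyhedron of extension complexity at
most $r$. In particular, at most $(2n)^{C(r+n)^2}$ sets satisfy $\xc(\conv(X))\le r$.
\end{corollary}
\begin{proof}
For $r>2^n$ the bound exceeds the number of all sets, so let $r\le2^n$. The sets $C_w$ do
not depend on $X$. By Theorem~\ref{thm:description}, the number in question is therefore at most
$2+|\cD(d,2^n,\eps)|$. Here $d\le3(r+n)$ and $H=O(n+\log(1/\gamma))$, so that
$540H/\eps=O(n^2/\gamma^2)$.
\end{proof}

\begin{theorem}\label{thm:main}
There is a constant $c>0$ such that for all sufficiently large $n$, all but a fraction
$2^{-2^{n-1}}$ of the sets $X\subseteq\{0,1\}^n$ satisfy
\[
 \xc(\conv(X))\ \ge\ c\cdot\frac{2^{n/2}}{\sqrt{\log n}} .
\]
\end{theorem}
\begin{proof}
Take $r=\big\lfloor\sqrt{2^{n-1}/(C\log(2n))}\big\rfloor-n$. By Corollary~\ref{cor:count},
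at most $2^{2^{n-1}}$ of the $2^{2^n}$ sets have $\xc(\conv(X))\le r$.
\end{proof}

\section{Bounds for matroid polytopes}

The polytope $P(M)$ of a matroid $M$ on $\{1,\dots,n\}$ is the convex hull of the
characteristic vectors of its independent sets. Rothvo{\ss}~\cite{Rot13} states the lower bound
$\Omega(2^{n/2}/(n^{5/4}\log n))$ for the hardest such polytopes. We improve it and add an upper
bound with the same exponent.

From now on we split vectors as $x=(x',x'')$, where $x'$ consists of the first $k$
coordinates.

\begin{lemma}\label{lem:split}
Let $Ax\le b$ be valid for a non-empty set $X\subseteq\{0,1\}^n$. If the rows of $A$ have at
most $s$ different restrictions to the first $k$ coordinates, then the slack matrix satisfies
$\rk_+(S)\le s+2^{n-k}$.
\end{lemma}
\begin{proof}
For a row $\ip ax\le b_a$ and a point $x\in X$, let
$\mu(a',x'')=\max\{\ip{a'}y:(y,x'')\in X\}$. Then
\[
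 b_a-\ip ax=\Big(\mu(a',x'')-\ip{a'}{x'}\Big)+\Big(b_a-\mu(a',x'')-\ip{a''}{x''}\Big).
\]
The first term is non-negative by the definition of $\mu$. The second is the slack of a
maximizer $(y,x'')\in X$, so it is non-negative too. As matrices, the first term has at most
$s$ distinct rows and the second has at most $2^{n-k}$ distinct columns.
\end{proof}

\begin{theorem}\label{thm:matroid}
Every matroid $M$ on $n$ elements satisfies $\xc(P(M))\le3\cdot2^{n/2}+n$. Some satisfy
\[
 \xc(P(M))=\Omega\Big(\frac{2^{n/2}}{n^{3/4}\sqrt{\log n}}\Big).
\]
\end{theorem}
\begin{proof}
By Edmonds' theorem~\cite{Edm70}, $P(M)$ is described by $x\ge\mathbf 0$ and the inequalities
$\sum_{i\in I}x_i\le\mathrm{rank}_M(I)$ for $I\subseteq\{1,\dots,n\}$. The latter have $0/1$
coefficients. By Lemma~\ref{lem:split} with $k=\lfloor n/2\rfloor$, their slack matrix has
non-negative rank at most $2^{\lfloor n/2\rfloor}+2^{\lceil n/2\rceil}\le3\cdot2^{n/2}$. Add the
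$n$ remaining rows and apply Theorem~\ref{thm:yan}(b).

For large $n$ there are at least $2^{\binom n{\lfloor n/2\rfloor}/(2n)}=2^{\Omega(2^n/n^{3/2})}$
matroids on $\{1,\dots,n\}$~\cite{Knu74,Duk03}. If all their polytopes have extension
complexity at most $r$, then Corollary~\ref{cor:count} gives
$(r+n)^2\log(2n)=\Omega(2^n/n^{3/2})$.
\end{proof}

\section{Approximate formulations and tightness}

Corollary~\ref{cor:count} only uses separation, so Theorem~\ref{thm:main} extends to
relaxations. For example, if $K$ contains $\conv(X)$ and lies within Euclidean distance
$1/(2\sqrt n)$ of it, then $K$ $\frac12$-separates $X$, because the gradient of $h_z$ has
norm $\sqrt n$. In terms of separation our bound is nearly optimal. The upper bound below is
essentially that of Hrube\v{s} and Talebanfard~\cite{HT23}.

\begin{corollary}\label{cor:separate}
Fix $a\ge0$. For almost every $X\subseteq\{0,1\}^n$, each polyhedron that
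$n^{-a}$-separates $X$ has extension complexity $\Omega(2^{n/2}/\sqrt{\log n})$. Conversely,
every non-empty $X$ is $1$-separated by a polytope $K\subseteq[0,1]^n$ with
$\xc(K)\le3\cdot2^{n/2}+2n$.
\end{corollary}
\begin{proof}
The first part follows from Corollary~\ref{cor:count} as in the proof of
Theorem~\ref{thm:main}. For the second, the inequalities $h_z(x)\ge1$ with $z\notin X$ have
$\pm1$ coefficients. Apply Lemma~\ref{lem:split} with $k=\lfloor n/2\rfloor$, add the
inequalities of the cube, and use Theorem~\ref{thm:yan}(b).
\end{proof}

Call $\conv(X)$ a \emph{cropped cube} if $X\subseteq\{0,1\}^n$ contains all vectors of odd weight.
For these polytopes the construction just given is exact.

\begin{corollary}\label{cor:cropped}
The largest extension complexity of a cropped cube in $\R^n$ is
$\Omega(2^{n/2}/\sqrt{\log n})$ and at most $3\cdot2^{n/2}+2n$. Moreover, for
$12\le n\le r\le2^{n/2}$,
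\[
 2^{r^2/144}\ \le\ \#\{X\subseteq\{0,1\}^n:\xc(\conv(X))\le r\}\ \le\ n^{O(r^2)} .
\]
\end{corollary}
\begin{proof}
Let $\conv(X)$ be a cropped cube and let
$Q=\{x\in[0,1]^n:h_z(x)\ge1\text{ for all }z\in\{0,1\}^n\setminus X\}$. Consider a vertex $x$ of $Q$. If none of
the inequalities $h_z\ge 1$ is tight at $x$, then $x$ is a vertex of the cube and belongs to $X$. If
$h_z(x)=1$ for some $z\notin X$, then $x$ is a convex combination of the $n$ neighbours of $z$.
These have odd weight and belong to $X$. Hence $Q=\conv(X)$, and the polytope $K$ of
Corollary~\ref{cor:separate} equals $\conv(X)$. There are $2^{2^{n-1}}$ cropped cubes, so
Corollary~\ref{cor:count} gives the lower bound.

For the last assertion, let $j=\lfloor2\log(r/6)\rfloor$, so that $2\le j\le n$. The cropped
cubes in a fixed $j$-dimensional face of the cube have extension complexity at most
$3\cdot2^{j/2}+2j\le6\cdot2^{j/2}\le r$. There are $2^{2^{j-1}}\ge2^{r^2/144}$ of them. The upper
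bound is Corollary~\ref{cor:count}.
\end{proof}

\section{Upper bounds for random and for arbitrary $0/1$ polytopes}

In general, facets have too many different coefficient vectors for Lemma~\ref{lem:split}
to help. We get around this by passing to level sets. A \emph{threshold set} is the
intersection of $\{0,1\}^k$ with a halfspace. For $k\ge2$ their number is at
most $2\sum_{i=0}^k\binom{2^k-1}i\le2^{k^2}$~\cite{Cov65}.

Fix a non-empty $X\subseteq\{0,1\}^n$ and $1\le k<n$. For $S\subseteq\{0,1\}^k$ and
$T\subseteq\{0,1\}^{n-k}$ define a function on $X$ by
\[
 \varphi_{S,T}(x)=\ind{x'\notin S}\cdot\ind{x''\notin T}.
\]
Call $(S,T)$ a \emph{hole} if $S$ is a threshold set and there is an inequality that is valid
for $X$ and violated by every point of $S\times T$.

\begin{lemma}\label{lem:layers}
Suppose there are $r$ non-negative functions on $X$ such that $\varphi_{S,T}$ is a
non-negative combination of them for every hole $(S,T)$. Then $\xc(\conv(X))\le r$.
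\end{lemma}
\begin{proof}
Write the slack of a valid inequality as $f(x')+g(x'')$ with affine $f$ and $g$. For
$\theta\in\R$ let $S_\theta=\{x':f(x')\le\theta\}$ and $T_\theta=\{x'':g(x'')<-\theta\}$. The slack
is negative on $S_\theta\times T_\theta$, so this pair is a hole. For $x\in X$ we have
$\varphi_{S_\theta,T_\theta}(x)=1$ exactly if $-g(x'')\le\theta<f(x')$. Therefore
\[
 f(x')+g(x'')=\int_\R\varphi_{S_\theta,T_\theta}(x)\,d\theta .
\]
Only finitely many pairs occur, so the slack is a non-negative combination of the $r$ given
functions. Apply Theorem~\ref{thm:yan}(b) to a complete description of $\conv(X)$.
\end{proof}

For $R\subseteq\{0,1\}^k$ let $N(R)=\{x'':(y,x'')\in X\text{ for some }y\in R\}$. For every hole
$(S,T)$, every $D\subseteq\{0,1\}^k$ and every $x\in X$, we have, with $R=S\cap D$,
\begin{equation}\label{eq:star}
 \ind{x'\in D}\,\varphi_{S,T}(x)
 =\ind{x'\in D\setminus R}\,\ind{x''\in N(R)}
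 +\sum_{t\notin T\cup N(R)}\ind{x'\in D}\,\ind{x''=t}.
\end{equation}
Indeed, let $x'\in D$. If $x''\in N(R)$, then $x''\notin T$ because $S\times T$ misses $X$, and
both sides equal $\ind{x'\notin S}$. If $x''\notin N(R)$, then $x'\notin S$, and both sides equal
$\ind{x''\notin T}$. For a single point $S$ this decomposition appears in~\cite{HT23}. We now
combine it with perfect hashing~\cite{FK84}.

\begin{theorem}\label{thm:random}
Let $X\subseteq\{0,1\}^n$ be uniformly random. With probability $1-o(1)$,
\[
 \Omega\big(2^{n/2}/\sqrt{\log n}\big)\ \le\ \xc(\conv(X))\ \le\ O\big(n^4\,2^{n/2}\big).
\]
\end{theorem}
\begin{proof}
The lower bound is Theorem~\ref{thm:main}. A fixed threshold set in $\{0,1\}^n$ with more than
$2n^2$ points misses $X$ with probability at most $2^{-2n^2}$. So with probability at least
$1-2^{-n^2}$, no valid inequality is violated by more than $2n^2$ points of the cube. Assume
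this, and let $k=\lfloor n/2\rfloor$ and $s=\lfloor\sqrt2\,n\rfloor$. Then every hole has
$|S|\le s$ or $|T|\le s$.

Assign the points of $\{0,1\}^k$ independently and uniformly to $s^2$ classes. A given set of
at most $s$ points has two points in a common class with probability less than $1/2$. There are at
most $(2^k+1)^s\le2^{ns}$ such sets. Hence there are $ns$ partitions such that each of these sets
meets every class of one of the partitions at most once.

For a hole with $|S|\le s$, choose such a partition and sum \eqref{eq:star} over its classes
$D$. The first term on the right is either zero or determined by the partition and the single
point of $R$. The remaining terms are determined by $D$ and $t$. Thus $ns(2^k+s^22^{n-k})$
non-negative functions generate $\varphi_{S,T}$ for all these holes. Holes with $|T|\le s$ are
treated in the same way, with the two blocks of coordinates exchanged. By
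Lemma~\ref{lem:layers},
\[
 \xc(\conv(X))\le2ns(s^2+1)\,2^{\lceil n/2\rceil}=O(n^4\,2^{n/2}).\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:general}
For $n\ge9$, every non-empty $X\subseteq\{0,1\}^n$ satisfies
$\xc(\conv(X))\le5\cdot2^{n-\sqrt n}$.
\end{theorem}
\begin{proof}
Let $k=\lfloor\sqrt n\rfloor-1\ge2$ and use \eqref{eq:star} with $D=\{0,1\}^k$. The first term on
the right depends only on the threshold set $S$, and each of the others depends only on $t$. By
Lemma~\ref{lem:layers},
\[
 \xc(\conv(X))\le2^{k^2}+2^{n-k}\le2^{n-2\sqrt n+1}+4\cdot2^{n-\sqrt n}
 \le5\cdot2^{n-\sqrt n}.\qedhere
\]
\end{proof}

The largest extension complexity of a $0/1$ polytope in $\R^n$ therefore lies between
$\Omega(2^{n/2}/\sqrt{\log n})$ and $O(2^{n-\sqrt n})$. By Corollary~\ref{cor:separate}, a lower
bound that grows faster than $2^{n/2}$ must use inequalities other than those which cut off single
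vertices of the cube. By Theorem~\ref{thm:random}, a larger exponent can only come from
atypical sets $X$.

\begin{thebibliography}{FMP{$^+$}15}
\small

\bibitem[AKW18]{AKW18}
G.~Averkov, V.~Kaibel and S.~Weltge.
Maximum semidefinite and linear extension complexity of families of polytopes.
\emph{Math. Program.} 167, 2018. arXiv:1605.08538.

\bibitem[BDGL18]{BDGL18}
N.~Bansal, D.~Dadush, S.~Garg and S.~Lovett.
The Gram--Schmidt walk: a cure for the Banaszczyk blues.
In \emph{Proc. 50th STOC}, 2018.

\bibitem[BDP15]{BDP15}
J.~Bri\"et, D.~Dadush and S.~Pokutta.
On the existence of 0/1 polytopes with high semidefinite extension complexity.
\emph{Math. Program.} 153:179--199, 2015.

\bibitem[BG65]{BG65}
P.~Businger and G.~H. Golub.
Linear least squares solutions by Householder transformations.
\emph{Numer. Math.} 7, 1965.

\bibitem[BHKL26]{BHKL26}
A.~E. Black, C.~Hertrich, S.~Kober and G.~Loho.
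Two linear programs are better than one.
arXiv:2610.15909, 2026.

\bibitem[Cov65]{Cov65}
T.~M. Cover.
Geometrical and statistical properties of systems of linear inequalities with applications in
pattern recognition.
\emph{IEEE Trans. Electron. Comput.} 14, 1965.

\bibitem[Duk03]{Duk03}
W.~M.~B. Dukes.
Bounds on the number of generalized partitions and some applications.
\emph{Australas. J. Combin.} 28, 2003.

\bibitem[Edm70]{Edm70}
J.~Edmonds.
Submodular functions, matroids, and certain polyhedra.
In \emph{Combinatorial Structures and their Applications}, Gordon and Breach, 1970.

\bibitem[FK84]{FK84}
M.~L. Fredman and J.~Koml\'os.
On the size of separating systems and families of perfect hash functions.
\emph{SIAM J. Algebraic Discrete Methods} 5, 1984.

\bibitem[FMP{$^+$}15]{FMPTW15}
S.~Fiorini, S.~Massar, S.~Pokutta, H.~R. Tiwary and R.~de Wolf.
Exponential lower bounds for polytopes in combinatorial optimization.
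\emph{J. ACM} 62, 2015.

\bibitem[GJW18]{GJW18}
M.~G\"o\"os, R.~Jain and T.~Watson.
Extension complexity of independent set polytopes.
\emph{SIAM J. Comput.} 47, 2018. arXiv:1604.07062.

\bibitem[Hoe63]{Hoe63}
W.~Hoeffding.
Probability inequalities for sums of bounded random variables.
\emph{J. Amer. Statist. Assoc.} 58, 1963.

\bibitem[HT23]{HT23}
P.~Hrube\v{s} and N.~Talebanfard.
On the extension complexity of polytopes separating subsets of the Boolean cube.
\emph{Discrete Comput. Geom.} 70:268--278, 2023.

\bibitem[Knu74]{Knu74}
D.~E. Knuth.
The asymptotic number of geometries.
\emph{J. Combin. Theory Ser. A} 16, 1974.

\bibitem[KSZ22]{KSZ22}
M.~Kwan, L.~Sauermann and Y.~Zhao.
Extension complexity of low-dimensional polytopes.
\emph{Trans. Amer. Math. Soc.} 375, 2022. arXiv:2006.08836.

\bibitem[Loz69]{Loz69}
G.~Ya. Lozanovskii.
On some Banach lattices.
\emph{Siberian Math. J.} 10, 1969.

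\bibitem[Rot13]{Rot13}
T.~Rothvo{\ss}.
Some 0/1 polytopes need exponential size extended formulations.
\emph{Math. Program.} 142:255--268, 2013. arXiv:1105.0036.

\bibitem[Rot17]{Rot17}
T.~Rothvo{\ss}.
The matching polytope has exponential extension complexity.
\emph{J. ACM} 64, 2017.

\bibitem[RT87]{RT87}
P.~Raghavan and C.~D. Thompson.
Randomized rounding: a technique for provably good algorithms and algorithmic proofs.
\emph{Combinatorica} 7, 1987.

\bibitem[Yan91]{Yan91}
M.~Yannakakis.
Expressing combinatorial optimization problems by linear programs.
\emph{J. Comput. System Sci.} 43, 1991.

\end{thebibliography}
\end{document}
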